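\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The minimal rank in the diagonal SOS problem]{Sign patterns and the exact minimal rank in the diagonal SOS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(z,\bar z)$ be a diagonal Hermitian polynomial on $\C^n$, $n\ge2$, which is not a sum of squares but becomes one after multiplication by $\|z\|^2$. We prove that the smallest possible rank of $A(z,\bar z)\|z\|^2$ is $n(n+1)/2-1$, except for $n=4$, where it is $8$. This confirms a formula proposed by Wang, Yue and Zhou on the basis of computations; the best previous bound valid in all degrees was of order $n^{3/2}$. We also find all extremal polynomials in every dimension, show that every larger rank occurs, and give an application to monomial proper maps between balls.
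\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\ge 2$, and let $\|z\|$ denote the Euclidean norm of $z=(z_1,\dots,z_n)\in\C^n$. The rank and the eigenvalues of a real valued Hermitian polynomial $A(z,\bar z)=\sum a_{\alpha\beta}z^\alpha\bar z^\beta$ are those of the matrix $(a_{\alpha\beta})$, and $A$ is called \emph{diagonal} if this matrix is diagonal. We write $A\in\SOS_n$ if $A$ is a sum of squared moduli of holomorphic polynomials, that is, if the matrix is positive semidefinite. Multiplication by a power of $\|z\|^2$ can move a polynomial into $\SOS_n$, as Quillen's theorem \cite{Q} shows. The product $A\|z\|^2$ is called the first prolongation of $A$. In connection with the gap phenomenon for proper maps between balls, Ebenfelt formulated the SOS conjecture on its possible ranks, and reduced it to the following statement.

\begin{conj}[Weak SOS conjecture, {\cite[Conjecture 1.5]{E}}]\label{conj:weak}
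If $A\notin\SOS_n$ and $A\|z\|^2\in\SOS_n$, then the rank $R$ of $A\|z\|^2$ satisfies
\begin{equation}\label{eq:eben}
R\ge(\kappa_0+1)n-\frac{\kappa_0(\kappa_0+1)}2-1,\qquad \kappa_0=\max\{\kappa:\kappa(\kappa+1)/2<n\}.
\end{equation}
\end{conj}

The earlier results closest to ours are the following.
\begin{itemize}
\item Huang's lemma \cite{H} gives $R\ge n$ for $A\neq0$. Grundmeier and Halfpap \cite{GH} treated the case $A\in\SOS_n$, and Gao and Ng \cite{GN} found gaps in the ranks without any positivity assumption.
\item For diagonal $A$, Brooks and Grundmeier \cite{BG} settled the case $n=3$. Using a lemma of Halfpap and Lebl \cite{HL}, they also obtained $R\ge n(n+1)/2-1$ when $A$ has exactly one negative eigenvalue.
\item For diagonal $A$, Wang, Yue and Zhou \cite[Theorem 1.1]{WYZ1} proved $R\ge3n-4$ in all degrees, and $R\ge n(n+1)/2-6$ in bidegree $(2,2)$ for $n\ge6$.
\item The same authors \cite{WYZ3} recently proved Conjecture \ref{conj:weak} in general. The bound \eqref{eq:eben} is asymptotic to $\sqrt2\,n^{3/2}$.
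\end{itemize}

These results leave open the true minimum in the diagonal case. As in \cite{WYZ1}, let $R_{n,d}$ be the least rank of $A\|z\|^2$ over all diagonal $A$ of bidegree $(d,d)$ with $A\notin\SOS_n$ and $A\|z\|^2\in\SOS_n$. In \cite{WYZ2} this number was computed for $d=2$, $n\le11$, and for a few other small pairs $(n,d)$. The data led the authors to the following prediction.

\begin{conj}[{\cite[Section 4]{WYZ2}}]\label{conj:diag}
$R_{n,d}=n(n+1)/2-1$ for all $n\ge5$ and $d\ge2$.
\end{conj}

In this paper we prove Conjecture \ref{conj:diag} and determine the cases of equality. Put
\[
\rho_n=\frac{n(n+1)}2-1\quad(n\ne4),\qquad \rho_4=8.
\]
In the variables $x_i=|z_i|^2$, define
\begin{align*}
E_n&=x_1^2-x_1x_2+x_2^2+x_1(x_3+\dots+x_n),\\
F_n&=X^2-XY+Y^2,\qquad X=\sum_{i\le\lceil n/2\rceil}x_i,\quad Y=\sum_{i>\lceil n/2\rceil}x_i .
\end{align*}

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $A(z,\bar z)$ be a diagonal Hermitian polynomial, not necessarily bihomogeneous, with $A\notin\SOS_n$ and $A\|z\|^2\in\SOS_n$. Let $R$ be the rank of $A\|z\|^2$.

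\textup{(A)} We have $R\ge\rho_n$. The bound is attained in every bidegree $(d,d)$ with $d\ge2$, so that $R_{n,d}=\rho_n$.

\textup{(B)} We have $R=\rho_n$ if and only if, after a permutation of the variables, $A=c\,x^\mu B$, where $c>0$, $x^\mu$ is a monomial, and $B$ is one of
\[
E_n\ \ (n\ge3,\ n\ne4),\qquad F_n\ \ (3\le n\le6),\qquad \frac{x_1^{2k+1}+x_2^{2k+1}}{x_1+x_2}\ \ (n=2,\ k\ge1).
\]
\end{theorem}

\begin{remark}
For $n\le4$, part (A) and the examples $F_3,F_4$ are contained in \cite{WYZ1}. For every $n\ge5$, the number $\rho_n$ exceeds both bounds of \cite{WYZ1} and the bound \eqref{eq:eben}. Our proof also applies when the prolongation is indefinite: if $A\notin\SOS_n$ is diagonal and $A\|z\|^2$ has $\pi$ positive and $\nu$ negative eigenvalues, then $\pi+n\nu\ge\rho_n$. On the other hand, (A) is false without the diagonal hypothesis; see Remark \ref{rem:nondiag}.
\end{remark}

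There are no gaps above the minimum.

\begin{corollary}\label{cor:ranks}
The ranks $R$ which occur under the hypotheses of Theorem \ref{thm:main} are exactly the integers $R\ge\rho_n$.
\end{corollary}

The theorem also has a geometric consequence. Put $S=x_1+\dots+x_n$. If $f:\mathbb B^n\to\mathbb B^N$ is a monomial proper map, then $p(x)=\|f(z)\|^2$ has at most $N$ terms and equals $1$ on $\{S=1\}$. D'Angelo's tensor product operation replaces $g+h$ by $g+Sh$, where $g$ and $h$ have nonnegative coefficients; see \cite{DLP}.

\begin{corollary}\label{cor:maps}
If $N\le\rho_n$, then $(p-1)/(S-1)$ has nonnegative coefficients, and $p$ is obtained from the constant $1$ by tensor product operations alone. This fails for some monomial proper map with $N=n(n+1)/2+2n-4$.
\end{corollary}

\begin{remark}
The proof of (A) uses only the signs of the coefficients of $A$. Counting terms that cannot cancel for reasons of sign goes back to D'Angelo, Kos and Riehl \cite{DKR}, and was developed in \cite{LP,BG}. Decomposition by the powers of one variable is the basic tool of \cite{WYZ1}. Our new ingredient is a counting function which behaves well on the lowest layer containing a negative coefficient, even though the prolongation of that layer need not be a sum of squares. We then average over the $n$ variables, as in the Katona--Nemetz--Simonovits argument \cite{KNS} from extremal graph theory. No induction on the degree is needed.
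\end{remark}

\section{Preliminaries}
In this section we pass to real polynomials, introduce sign patterns and their counting function, and reduce Theorem \ref{thm:main}(A) to a combinatorial statement.

\subsection{Real polynomials and the examples}
A diagonal Hermitian polynomial is a real polynomial $A(x)$ in $x_i=|z_i|^2$. It lies in $\SOS_n$ exactly when its coefficients are nonnegative. Its first prolongation is $P=AS$, and the rank of $P$ is the cardinality of the set $\supp P$ of exponents occurring in $P$. With $Z=x_3+\dots+x_n$ we have
\begin{equation}\label{eq:examples}
E_nS=x_1(x_1+Z)^2+x_2^2(x_2+Z),\qquad F_nS=X^3+Y^3.
\end{equation}
The first polynomial has $\binom n2+n-1=n(n+1)/2-1$ terms. The second has $5,8,14,20$ terms for $n=3,4,5,6$. Thus all polynomials listed in Theorem \ref{thm:main}(B) give rank $\rho_n$, and multiplication by $x_1^{d-2}$ shows that $R_{n,d}\le\rho_n$.

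The homogeneous components of $A$ contribute to different degrees of $P$. It is therefore enough to prove the lower bound for homogeneous $A$, and it then follows that an extremal $A$ is homogeneous. We allow negative exponents, so that $A$ may be divided by a monomial. A monomial is often identified with its exponent.

\subsection{Sign patterns}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, let $\N=\{0,1,\dots\}$, and let $\Delta_k=\{\alpha\in\N^n:\sum\alpha_i=k\}$. For $U\subset\Z^n$ put $\partial U=\{\alpha+e_i:\alpha\in U,\ 1\le i\le n\}$.

A \emph{pattern} in $n$ variables is a pair $C=(U,V)$ of disjoint finite subsets of $\Z^n$ such that $V\neq\emptyset$ and all points of $U\cup V$ have the same coordinate sum. Put
\[
W^+=\partial U\setminus\partial V,\qquad W^-=\partial V\setminus\partial U.
\]
The elements of $W^+\cup\partial W^-$ are the \emph{witnesses} of $C$. The \emph{type} of $\gamma\in\Z^n$ is
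\[
\tau(\gamma)=\Big\{i:\gamma_i>\min_{\beta\in V}\beta_i\Big\}.
\]
A witness has nonempty type, since its coordinate sum exceeds that of the points of $V$. Two distinct witnesses are \emph{equivalent} if they have the same type and this type has one element. Our counting function is
\[
\Psi(C)=\text{the number of equivalence classes of witnesses of }C.
\]
We shall also use the following numbers:
\begin{itemize}
\item $D_i$, the number of classes whose type contains $i$;
\item $u\le n$, the number of classes whose type has one element;
\item $\xi=\sum\max\{|\tau(\gamma)|-2,0\}$, where the sum runs over all witnesses;
\item the deficiency $\delta(C)=n(n+1)/2-\Psi(C)$.
\end{itemize}

All these numbers are invariant under translation. Unless stated otherwise, $C$ is \emph{normalized}, meaning that $\min_{\beta\in V}\beta_i=0$ for every $i$. Then $\tau(\gamma)=\{i:\gamma_i>0\}$, and $V\subset\Delta_m$ for an integer $m\ge0$, the \emph{degree} of $C$. Note that $m=0$ if and only if $|V|=1$, and that a point of $\partial U$ with a negative coordinate always lies in $W^+$. We set $\eps=1$ on $U$, $\eps=-1$ on $V$, and $\eps=0$ elsewhere.

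A pattern is \emph{reduced} if for each $\alpha\in U$ there is $j$ with $\alpha+e_j\in\partial V$. Deleting the other points of $U$ leaves $V$ and $W^-$ unchanged and creates no new witness. The result is called the reduction of $C$.

\subsection{A reduction of the problem}
Let $A$ be a homogeneous Laurent polynomial with a negative coefficient. The exponents of its positive and of its negative terms form a pattern $C=(U,V)$. The coefficients of $AS$ are positive on $W^+$ and negative on $W^-$. Hence, if $AS$ has $\pi$ positive and $\nu$ negative terms, then
\begin{equation}\label{eq:reduction}
\pi+n\nu\ge|W^+|+|\partial W^-|\ge\Psi(C).
\end{equation}
If $\nu=0$, every witness lies in $\supp(AS)$. So Theorem \ref{thm:main}(A) follows from the next statement.

\begin{theorem}\label{thm:pattern}
Every pattern $C$ in $n\ge2$ variables satisfies $\Psi(C)\ge\rho_n$.
\end{theorem}

\section{Estimates of the counting function}

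\subsection{Slices and averaging}
Let $n\ge3$. The \emph{slice} $C^i$ consists of the points of $U$ and $V$ whose $i$-th coordinate is zero. It is a pattern in the other $n-1$ variables, possibly not normalized.

\begin{lemma}\label{lem:slice}
We have $W^+(C^i)\subset W^+(C)$ and
\begin{equation}\label{eq:slice}
\Psi(C^i)\le\Psi(C)-D_i .
\end{equation}
Consequently,
\begin{equation}\label{eq:average}
(n-2)\,\delta(C)+(n-u)+\xi\le\sum_{i=1}^n\delta(C^i).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in W^+(C^i)$. Then $\eta-e_j\notin V$ for $j\ne i$ by definition, and $\eta-e_i\notin V$ since $\eta_i=0$. So $\eta\in W^+(C)$.

Next let $\eta=\gamma+e_j$ with $\gamma\in W^-(C^i)$ and $j\ne i$. If $\gamma\in W^-(C)$, then $\eta$ is a witness of $C$. Otherwise $\gamma-e_i\in U$. Then $\eta-e_i$ lies in $\partial U$ and has a negative coordinate, so it is a witness of $C$.

Thus every witness $\eta$ of $C^i$ gives a witness $\tilde\eta\in\{\eta,\eta-e_i\}$ of $C$, and the map $\eta\mapsto\tilde\eta$ is injective. The type of $\tilde\eta$ does not contain $i$. It contains the type of $\eta$ relative to $C^i$, because the coordinate minima over $V$ can only increase on passing to the slice. Since types of witnesses are nonempty, inequivalent witnesses have inequivalent images. This proves \eqref{eq:slice}.

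Counting pairs consisting of a class and an element of its type gives $\sum_iD_i=2\Psi(C)-u+\xi$. Hence
\[
\sum_i\Psi(C^i)\le(n-2)\Psi(C)+u-\xi.
\]
This is \eqref{eq:average}, since $n\binom n2=(n-2)\binom{n+1}2+n$.
\end{proof}

For $n\ge5$, inequality \eqref{eq:average} carries the bound $\delta\le1$ from $n-1$ variables to $n$ variables. That bound fails for $n=4$, so we need additional information in dimensions up to five.

\subsection{Propagation of signs}
The \emph{divisors} of $\gamma\in\Delta_{m+1}$ are the points $\gamma-e_j\in\Delta_m$, $j\in\tau(\gamma)$. We call $\gamma$ \emph{positive} if it has a divisor in $U$ and none in $V$, \emph{negative} if it has a divisor in $V$ and none in $U$, and \emph{neutral} otherwise. Applied to points, these three words always refer to $\Delta_{m+1}$.

\begin{lemma}\label{lem:points}
\textup{(a)} A positive point belongs to $W^+$.

\textup{(b)} If $\gamma$ is negative, there are a set $K\supset\tau(\gamma)$ of at least $n-1$ indices and pairwise inequivalent witnesses $w_k\notin\Delta_{m+1}$, $k\in K$, with $\tau(w_k)=\tau(\gamma)\cup\{k\}$. In particular, at least $|\tau(\gamma)|$ witnesses have type $\tau(\gamma)$.

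\textup{(c)} If $C$ is reduced and has a witness of type $\{i\}$, then $\eps(me_i)\ne0$.
\end{lemma}

\begin{proof}
Part (a) holds because $V\subset\N^n$. For (b), if $\gamma\in W^-$, take $w_k=\gamma+e_k$ for all $k$. Otherwise $\gamma-e_j\in U$ for some $j\notin\tau(\gamma)$, and we take $w_k=\gamma-e_j+e_k$ for $k\ne j$.

For (c), note that $(m+1)e_i\in\partial V$ implies $me_i\in V$. A witness of type $\{i\}$ in $\partial W^-$ forces $(m+1)e_i\in W^-$, and we are done. Otherwise there is $\alpha\in U$ with $\tau(\alpha)\subset\{i\}$. If $\alpha\in\N^n$, then $\alpha=me_i$. If not, choose $j$ with $\alpha+e_j\in\partial V\subset\N^n$. Then $\alpha_j=-1$ and $\alpha+e_j=(m+1)e_i$.
\end{proof}

In particular, if no witness has type $J$, then all points of type $J$ are neutral.

\begin{lemma}\label{lem:prop}
Let $m\ge1$ and $J\subset\{1,\dots,n\}$.

\textup{(a)} Let $i\in J$, $\eps(me_i)\ne0$ and $0\le a\le m$. Suppose that every $\gamma\in\Delta_{m+1}$ with $\tau(\gamma)\subset J$ and $a<\gamma_i\le m$ is neutral. Then
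\[
\eps(\alpha)=(-1)^{m-\alpha_i}\eps(me_i)\qquad\text{for all }\alpha\in\Delta_m\text{ with }\tau(\alpha)\subset J,\ \alpha_i\ge a .
\]

\textup{(b)} Suppose that $me_i\in U$ for all $i\in J$. Suppose also that, among the points whose type is a subset of $J$ with at least two elements, exactly one is not neutral, and that it is positive of type $J$. Then $(|J|-1)m$ is odd.
\end{lemma}

\begin{proof}
For (a), use downward induction on $\alpha_i$. If $a\le\alpha_i<m$, the neutral point $\alpha+e_i$ has at least one divisor other than $\alpha$. All such divisors have $i$-th coordinate $\alpha_i+1$, hence the same nonzero sign. So $\alpha$ has the opposite sign.

For (b), let $\gamma$ be the positive point, and apply (a) with $a=\gamma_i$. For $j\in J\setminus\{i\}$, the divisor $\gamma-e_j$ has sign $(-1)^{m-\gamma_i}$. Thus $m-\gamma_i$ is even for each $i\in J$, and the sum of these numbers is $(|J|-1)m-1$.
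\end{proof}

We refer to the case $a=0$ of (a) as \emph{propagation from $i$ in $J$}. It requires that $\eps(me_i)\neq0$ and that the points with $\{i\}\subsetneq\tau(\gamma)\subset J$ be neutral. Let $p_{ij}$ be the number of positive points of type $\{i,j\}$, $i\neq j$.

\begin{lemma}\label{lem:pairs}
Suppose that $m\ge1$, that all $me_i$ lie in $U$, that no point is negative, and that some $p_{ij}$ vanishes. Then $m$ is even and no $p_{ij}$ equals $1$. Moreover, if $i,j,k$ are distinct, $p_{ij}=p_{ik}=0$, and no positive point has type $\{i,j,k\}$, then $p_{jk}=m$.
\end{lemma}

\begin{proof}
If $p_{ij}=0$, propagation from $i$ in $\{i,j\}$ gives $1=\eps(me_j)=(-1)^m$. Lemma \ref{lem:prop}(b) then excludes the value $1$ for every pair. For the last assertion, propagation from $i$ in $\{i,j,k\}$ shows that all $m$ points of type $\{j,k\}$ in $\Delta_{m+1}$ are positive.
\end{proof}

\subsection{Patterns of degree zero}
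The next lemma is our version of the estimate of \cite{BG} for one negative eigenvalue.

\begin{lemma}\label{lem:zero}
If $m=0$, then $\delta(C)\le1$. If equality holds, then after renumbering all monomials of $E_nS/(x_1x_2)$ are witnesses.
\end{lemma}

\begin{proof}
Here $V=\{0\}$. For each $i$, choose $\sigma(i)\ne i$ with $e_i-e_{\sigma(i)}\in U$. If there is no such index, then $e_i\in W^-$, and we put $\sigma(i)=0$ and $e_0=0$. In both cases $e_i+e_j-e_{\sigma(i)}$ is a witness of type $\{i,j\}$ for every index $j\ne\sigma(i)$, including $j=i$.

Call $\{i,j\}$ exceptional if $\sigma(i)=j$ and $\sigma(j)=i$. Exceptional pairs are disjoint; let $k$ be their number. Every singleton and every other pair is the type of a witness. A pair meeting two different exceptional pairs is the type of two witnesses. Hence $\delta(C)\le k-4\binom k2\le1$.

If $\delta(C)=1$, then $k=1$ and every nonexceptional pair is the type of exactly one witness. Let $\{1,2\}$ be the exceptional pair. For $j\ge3$, the pair $\{1,j\}$ shows that $\sigma(j)\in\{1,2\}$. For distinct $j,l\ge3$, the pair $\{j,l\}$ shows that $\sigma(j)=\sigma(l)$. We may therefore assume $\sigma(j)=2$ for all $j\neq2$. By \eqref{eq:examples}, the witnesses found above are the monomials of $E_nS/(x_1x_2)$.
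\end{proof}

\section{Proof of Theorem \ref{thm:main}(A)}

\subsection{The cases of low dimension}

\begin{lemma}\label{lem:two}
Let $C$ be a pattern in two variables, not necessarily normalized. Then $\Psi(C)\ge2$. If equality holds and $\beta\in V$ has the largest first coordinate, then $\beta+e_1-e_2\in U$ and $\beta+2e_1-e_2\in W^+$. The same holds with the indices interchanged.
\end{lemma}

\begin{proof}
After normalization, $\beta=me_1$ and $me_2\in V$. The points $(m+1)e_1$ and $(m+1)e_2$ are negative, so $u=2$. If $\Psi(C)=2$, no witness has type $\{1,2\}$. Then $(m+1)e_1\notin W^-$, which means that $(m+1)e_1-e_2\in U$. Hence $(m+2)e_1-e_2\in W^+$.
\end{proof}

\begin{lemma}\label{lem:three}
If $n=3$, then $\Psi(C)\ge5$.
\end{lemma}

\begin{proof}
Suppose $\Psi(C)\le4$. Then $m\ge1$ by Lemma \ref{lem:zero}. Let $u_i$, $t_{ij}$ and $t_{123}$ be the numbers of classes of types $\{i\}$, $\{i,j\}$ and $\{1,2,3\}$. By \eqref{eq:slice},
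\begin{equation}\label{eq:three}
2\le\Psi(C^k)\le u_i+u_j+t_{ij}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

\textbf{Claim.} \emph{If $t_{12}=0$ and no witness of type $\{1,3\}$ has a negative coordinate, then $me_1\in U$.}

Indeed, $\Psi(C^3)=2$. Take $(a,b,0)\in V$ with $a$ maximal. By Lemmas \ref{lem:two} and \ref{lem:slice}, $(a+1,b-1,0)\in U$ and $(a+2,b-1,0)$ is a witness of $C$. Thus $b\le1$. If $b=0$, then $(m+1,-1,1)$ is a witness, which is excluded. So $b=1$, and the claim follows.

\textbf{Case I: two of the $t_{ij}$ vanish}, say $t_{12}=t_{13}=0$. Then $u=3$ by \eqref{eq:three}, so $t_{23}+t_{123}\le1$. The claim gives $me_1\in U$.

If all points of type $\{1,2,3\}$ are neutral, propagation from $1$ shows that $\eps$ is constant on the side $\alpha_1=0$ of $\Delta_m$. This side meets $V$, so $(0,m,1)$ is negative. Then $t_{23}\ge2$, a contradiction.

Otherwise $t_{123}=1$ and $t_{23}=0$. By Lemma \ref{lem:points}, exactly one point with $|\tau|\ge2$ is not neutral, and it is positive of type $\{1,2,3\}$. By the claim, all $me_i$ lie in $U$. Lemma \ref{lem:prop}(b) now says that $2m$ is odd, which is absurd.

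\textbf{Case II: at most one $t_{ij}$ vanishes.} Put $t=t_{12}+t_{13}+t_{23}\ge2$. Summing \eqref{eq:three} gives $2u+t\ge6$, while $u+t+t_{123}\le4$. Hence $u=t=2$ and $t_{123}=0$. We may assume $u_3=0$, and then $t_{13}=t_{23}=1$ and $t_{12}=0$.

Now $\Psi(C^2)=2$. Take $(a,0,c)$ and $(a',0,c')$ in $V$ with $a$ and $c'$ maximal. Then $(a+2,0,c-1)$ and $(a'-1,0,c'+2)$ are distinct witnesses of $C$. Since $u_3=0$, the second is the unique witness of type $\{1,3\}$. It follows that $c\le1$ and, by the claim, that $me_1\in U$. Therefore $c=1$, that is, $(m-1,0,1)\in V$. By symmetry, $me_2\in U$ and $(0,m-1,1)\in V$.

Propagation from $1$ in $\{1,2\}$ gives $\eps(m-k,k,0)=(-1)^k$; in particular $m$ is even. We show by induction that
\[
\eps(m-k,k-1,1)=(-1)^k,\qquad1\le k\le m.
\]
This holds for $k=1$. If it holds for some $k<m$, two divisors of the neutral point $(m-k,k,1)$ have sign $(-1)^k$. The third, $(m-k-1,k,1)$, must have the opposite sign. For $k=m$ we obtain $(0,m-1,1)\in U$, a contradiction.
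\end{proof}

\begin{lemma}\label{lem:four}
If $n=4$, then $\Psi(C)\ge8$. If equality holds, then $m=2$ and, after renumbering, $\eps$ agrees on $\Delta_2$ with the signs of the coefficients of $F_4$.
\end{lemma}

\begin{proof}
By \eqref{eq:average} and Lemma \ref{lem:three}, $2\delta(C)+(4-u)+\xi\le4$. So $\Psi(C)\ge8$.

Suppose $\Psi(C)=8$. We may replace $C$ by its reduction, since every quadratic monomial occurs in $F_4$. We have $u=4$, $\xi=0$ and $m\ge1$. Also $D_i\le3$ by \eqref{eq:slice}, so each index lies in the types of at most two witnesses with $|\tau|=2$. Since $\xi=0$, Lemma \ref{lem:points}(b) shows that no point with $|\tau|\ge2$ is negative.

Suppose $me_1\in V$. Then $(m+1)e_1$ is negative, and it gives two witnesses outside $\Delta_{m+1}$ with types of the form $\{1,k\}$, $k\ne1$. Hence all points with $\{1\}\subsetneq\tau$ are neutral. By propagation, $\eps$ is constant on the face $\alpha_1=0$ of $\Delta_m$. This face meets $V$, so $(0,m,1,0)$ is negative, a contradiction. By symmetry and Lemma \ref{lem:points}(c), all $me_i$ lie in $U$.

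Only four witnesses have $|\tau|=2$, so some $p_{ij}$ vanishes and Lemma \ref{lem:pairs} applies. As $p_{12}+p_{13}+p_{14}\le2$, we may assume $p_{13}=p_{14}=0$. Then $p_{34}=m$. This forces $m=2$ and $p_{23}=p_{24}=0$. Propagation from $1$ in $\{1,3,4\}$, from $3$ in $\{1,2,3\}$, and from $4$ in $\{1,2,4\}$ gives the asserted signs.
\end{proof}

\begin{lemma}\label{lem:five}
Let $n=5$ and $\Psi(C)\le14$, and suppose that $\Psi(C^i)=8$ for some $i$. Then, after renumbering, all monomials of $F_5S$ are witnesses. In particular $\Psi(C)=14$.
\end{lemma}

\begin{proof}
Assume $i=5$. By \eqref{eq:slice} and Lemma \ref{lem:four}, $D_j\le6$ for all $j$. After renumbering, $C^5$ is the translate by some $\mu\in\N^4$ of a pattern as in Lemma \ref{lem:four}. By Lemma \ref{lem:slice}, the eight monomials of
\[
x^\mu\big((x_1+x_2)^3+(x_3+x_4)^3\big)
\]
are witnesses of $C$, and they are pairwise inequivalent. If $\mu_j>0$, then $D_j\ge8$. So $\mu=0$ and $m=2$.

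Let $k\in\{1,2\}$ and $j\in\{3,4\}$, so that $x_kx_j\in V$. If $x_kx_jx_5$ were negative, Lemma \ref{lem:points}(b) would give $D_k\ge3+4$. Thus $x_kx_5\in U$ or $x_jx_5\in U$. Since this holds for all four choices, we may assume, after interchanging the two groups if necessary, that $x_1x_5,x_2x_5\in U$. Then the three points $x_1^2x_5$, $x_1x_2x_5$, $x_2^2x_5$ are positive.

Suppose that neither $x_3x_5$ nor $x_4x_5$ lies in $V$. Then $x_3^2x_5$, $x_3x_4x_5$, $x_4^2x_5$ are positive too. Moreover $x_5^3$ is negative if $x_5^2\in V$, and $x_1x_5^2$ is positive if $x_5^2\notin V$. This gives $D_5\ge7$, which is impossible.

So $x_jx_5\in V$ for some $j\in\{3,4\}$. The point $x_jx_5^2$ cannot be negative, as this would give $D_5\ge3+4$. Hence $x_5^2\in U$, and all fourteen monomials of $(x_1+x_2+x_5)^3+(x_3+x_4)^3$ are positive.
\end{proof}

\subsection{The final estimate}
We now prove Theorem \ref{thm:pattern}. For $n\le4$ it is contained in Lemmas \ref{lem:two}--\ref{lem:four}.

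Let $n=5$, and suppose $\delta(C)\ge2$. By \eqref{eq:average}, the five slices have total deficiency at least $6$. One of them therefore has $\Psi(C^i)=8$. Lemma \ref{lem:five} gives $\delta(C)=1$, a contradiction.

For $n\ge6$, induction and \eqref{eq:average} give $(n-2)\delta(C)\le n$. Since $n/(n-2)<2$, the integer $\delta(C)$ is at most $1$. This proves Theorem \ref{thm:pattern}. By \eqref{eq:examples} and \eqref{eq:reduction}, Theorem \ref{thm:main}(A) follows. \qed

\section{Proof of Theorem \ref{thm:main}(B)}
Sufficiency was checked in Section 2. Let $A$ be homogeneous with a negative coefficient, and suppose that $P=AS$ has exactly $\rho_n$ terms, all positive.

\begin{lemma}\label{lem:unique}
If $B$ is a Laurent polynomial with $\supp(BS)\subset\supp P$, then $B$ is a constant multiple of $A$.
\end{lemma}

\begin{proof}
Fix a monomial with a negative coefficient in $A$. After subtracting a multiple of $A$, we may assume that it does not occur in $B$. If $B\ne0$, there is a real $t$ such that $P+tBS$ has nonnegative coefficients and fewer terms than $P$. But $A+tB$ still has a negative coefficient, contrary to part (A).
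\end{proof}

For $n\ge3$ it is thus enough to find, after renumbering, a translate of $\supp(E_nS)$ or $\supp(F_nS)$ inside $\supp P$. The resulting monomial factor has nonnegative exponents when $A$ is a polynomial, because no variable divides $E_n$ or $F_n$.

\subsection{Dimensions two, three and four}
For $n=2$, a binomial with positive coefficients divisible by $x_1+x_2$ has the form $cx^\mu(x_1^r+x_2^r)$ with $r$ odd. The quotient has a negative coefficient exactly when $r\ge3$. For $n=4$, Lemmas \ref{lem:four} and \ref{lem:points}(a) give a translate of $\supp(F_4S)$ in $\supp P$.

Let $n=3$, and call the variables $x,y,w$. We may assume that $P$ is a polynomial divisible by no variable. Its degree $D$ is at least $3$, since otherwise every coefficient of $A$ would be a coefficient of $P$. The terms free of one variable form a nonzero multiple of the sum of the other two. So each variable occurs in one, two or three of the five terms. Below, $M$ and $M'$ denote positive multiples of monomials in $x,y$.

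\textbf{Case I: some variable, say $w$, occurs in only one term $Mw^k$.} Setting $w=-x-y$ shows that the other four terms sum to $-M(-x-y)^k$. Hence $k=3$, and we obtain $F_3$.

\textbf{Case II: some variable, say $w$, occurs in exactly two terms $Mw^k$, $M'w^l$, with $k\le l$.} The other terms form the trinomial
\[
Q=-M(-x-y)^k-M'(-x-y)^l.
\]
A trinomial in one variable has no nonzero triple root, so $k\le2$. If $k=l$, positivity of $Q$ gives $k=1$ and $A=M+M'$, which is excluded. Thus $k<l$, and positivity forces $l$ to be odd. If $k=1$, then $Q$ has at least four terms. So $k=2$, and the three monomials of $M(x+y)^2$ occur in $M'(x+y)^l$ and cancel exactly $l-2$ of its terms. The value $l=5$ is impossible, since no three consecutive coefficients of $(x+y)^5$ are proportional to $1,2,1$. Hence $l=3$ and, up to interchanging $x$ and $y$, we have $M=cxM'$ and $Q=M'(x+y)^2((1-c)x+y)$. This is a positive trinomial only for $c=1$. Then $P=M'\big(y(x+y)^2+w^2(w+x)\big)$, and we obtain $E_3$.

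\textbf{Case III: each variable occurs in three terms.} The terms free of $w$ sum to $cx^py^q(x^r+y^r)$ with $c>0$ and $r$ odd. Thus $\partial_wP(1,-1,0)=A(1,-1,0)=cr(-1)^q$. It follows that $P$ contains a monomial
\begin{equation}\label{eq:rule}
w\,x^{p'}y^{q'}\qquad\text{with } p'\equiv p,\ q'\equiv q\pmod 2,
\end{equation}
and the same rule applies to the other variables. Each variable is absent from two terms, and there are five terms, so some term is a pure power.

If there are three pure powers, \eqref{eq:rule} gives three further terms, which is too many. If the pure powers are $x^D$ and $y^D$, then $D$ is odd, and $P$ contains $x^{D-a}w^a$ and $y^{D-b}w^b$ with $a,b<D$ odd. The rule gives two further terms, linear in $y$ and in $x$ respectively and even in the other variables. Again there are six terms.

Finally, let $x^D$ be the only pure power. The other terms are $x^{D-a}y^a$ and $x^{D-b}w^b$ with $a,b<D$ odd, and two terms free of $x$. By the rule, some term is linear in $x$, so $D-a=1$ or $D-b=1$, and $D$ is even. Now \eqref{eq:rule} gives a term which is linear in $w$ and odd in $x$, so $b=1$. Similarly $a=1$. Thus $D=2$, a contradiction.

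\subsection{Dimensions at least five}
Call a term \emph{wide} if it involves at least three variables. The operator $L_{ij}=\partial/\partial x_i-\partial/\partial x_j$ annihilates $S$, so it preserves divisibility by $S$. Note that a nonzero polynomial multiple of $S$ involves every variable.

\begin{lemma}\label{lem:narrow}
Let $n\ge5$ and $m\ge2$. A homogeneous polynomial $Q$ of degree $m+1$ which is divisible by $S$ and has no wide term is of the form $S\sum c_ix_i^m$.
\end{lemma}

\begin{proof}
For distinct $i,j,k,l$, the polynomial $L_{ij}L_{kl}Q$ involves only $x_i,x_j,x_k,x_l$, so it vanishes. Its coefficient of $x_i^{a-1}x_k^{b-1}$ shows that $Q$ has no term $x_i^ax_k^b$ with $a,b\ge2$. Its coefficient of $x_i^{m-1}$ shows that the coefficient $c_i$ of $x_i^mx_k$ in $Q$ does not depend on $k\neq i$. Therefore $Q-S\sum c_ix_i^m=\sum a_ix_i^{m+1}$. Applying $L_{ij}$ gives a multiple of $S$ in two variables, so all $a_i$ vanish.
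\end{proof}

Let $n\ge5$. Divide $A$ by a monomial so that its pattern is normalized, and let $C$ be the reduction of this pattern. All witnesses lie in $\supp P$, so $\Psi(C)=\rho_n$. If $m=0$, Lemma \ref{lem:zero} gives $E_n$. If $n=5$ and some slice has $\Psi=8$, Lemma \ref{lem:five} gives $F_5$. In the remaining cases $m\ge1$ and $\delta(C^i)\le1$ for all $i$, and Lemma \ref{lem:slice} yields
\begin{equation}\label{eq:slack}
(n-u)+\xi\le2,\qquad D_i\le n\quad(1\le i\le n).
\end{equation}

\begin{lemma}\label{lem:poly}
In this situation $m\ge2$, no point is negative, and $\supp P$ is the set of positive points. In particular $P$ is a polynomial.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is negative with $|\tau(\gamma)|\ge2$, and take $K$ and $w_k$ from Lemma \ref{lem:points}(b). By \eqref{eq:slack} we must have $|\tau(\gamma)|=2$, $n=5$, $|K|=4$, $\xi=2$ and $u=5$. Say $\tau(\gamma)=\{1,2\}$ and $K=\{1,2,4,5\}$. Since $D_1\le5$, the only witnesses with $\{1\}\subsetneq\tau$ are the four $w_k$, and their types all contain $2$. Lemma \ref{lem:points}(b),(c) then gives $me_1\in U$. Propagation from $1$ in $\{1,3,4,5\}$ shows that $\eps=(-1)^m$ on the face of $\Delta_m$ with indices $3,4,5$. If $m\ge2$, some point of type $\{3,4,5\}$ is not neutral. If $m=1$, the point $e_3+e_4$ is negative. Either way there is a witness with $|\tau|\ge3$ and $3\in\tau$. Together with $w_4$ and $w_5$ it gives $\xi\ge3$, a contradiction.

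So no point with $|\tau|\ge2$ is negative. This also excludes $m=1$, where $V$ would contain two points $e_i\ne e_j$ and $e_i+e_j$ would be negative.

Suppose next that $(m+1)e_i$ is negative, that is, $me_i\in V$. It gives $n-1$ inequivalent witnesses outside $\Delta_{m+1}$ whose types contain $i$. Hence at most one positive point has $\{i\}\subsetneq\tau$. Choose $l\ne i$ in its type, or any $l\neq i$ if there is no such point, and propagate from $i$ in the complement of $\{l\}$. We find $\eps=-(-1)^m$ on the face $\alpha_i=\alpha_l=0$ of $\Delta_m$, which has $n-2\ge3$ indices. By the preceding paragraph this sign is $+1$, so $m\ge3$. Any three of these indices form the type of $\binom m2\ge3$ positive points, contradicting $\xi\le2$.

Thus no point is negative. The witnesses of the pattern $(U\cap\Delta_m,V)$ are then exactly the positive points. There are at least $\rho_n$ of them by Theorem \ref{thm:pattern}, and they lie in $\supp P$, so they exhaust it.
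\end{proof}

We finish by considering the three possible values of $\xi$.

\textbf{Case I: $\xi=0$.} By Lemma \ref{lem:narrow}, $A=\sum c_ix_i^m$. Each $c_i$ is a coefficient of $P$, so $A$ has no negative coefficient, a contradiction.

\textbf{Case II: $\xi=1$.} There is exactly one wide term, say $cx_1^{a+1}x_2^{b+1}x_3^r$ with $a,b\ge0$ and $r\ge1$. Then
\[
L_{14}L_{25}P=c'x_1^ax_2^bx_3^r+G(x_1,x_2,x_4,x_5),\qquad c'>0,
\]
where no term of $G$ is divisible by $x_1x_4$ or by $x_2x_5$. This is a nonzero multiple of $S$. Hence $n=5$ and $G=-c'x_1^ax_2^b(-x_1-x_2-x_4-x_5)^r$, which forces $a=b=0$ and $r=1$. Lemma \ref{lem:narrow}, applied to $P-\frac c6F_5S$, gives $A=\frac c6F_5+\sum c_ix_i^2$. If one of $x_i,x_j$ occurs in $X$ and the other in $Y$, the coefficient of $x_i^2x_j$ in $P$ is $c_i$. So all $c_i\ge0$, and $\supp P\supset\supp(F_5S)$.

\textbf{Case III: $\xi=2$.} Now $u=n$, so all $me_i$ lie in $U$. There are one or two wide terms; let $b_i$ be the number of those involving $x_i$. Since $\sum_{i<j}p_{ij}\le\rho_n-n<\binom n2$, Lemma \ref{lem:pairs} applies. Let $H$ be the graph on $\{1,\dots,n\}$ whose edges are the pairs with $p_{ij}=0$. Every other pair has $p_{ij}\ge2$. From $1+\sum_{j\ne i}p_{ij}+b_i=D_i\le n$ we obtain
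\begin{equation}\label{eq:degree}
2\deg i\ge n-1+b_i,\qquad\text{and}\qquad 2\deg i\ge n+1\ \text{ if some }p_{ij}\ge4 .
\end{equation}
A triangle of $H$ is the type of at least two wide terms: none is excluded by Lemma \ref{lem:pairs}, and exactly one by Lemma \ref{lem:prop}(b). So $H$ has at most one triangle.

Fix $i$ with $b_i\ge1$. Then $\deg i\ge n/2$, so $i$ has at least three neighbours. We can choose two of them, $j$ and $k$, such that no wide term has type $\{i,j,k\}$. By Lemma \ref{lem:pairs}, $p_{jk}=m$. If $m\ge4$, then \eqref{eq:degree} gives $\deg i+\deg j>n$ and $\deg i+\deg k>n$. Each of the edges $ij$ and $ik$ then lies in a triangle, and these triangles differ because $jk$ is not an edge. This is impossible, so $m=2$.

Consequently there are exactly two wide terms, the edges of $H$ are the pairs $\{j,k\}$ with $x_jx_k\in V$, and $p_{jk}=2$ for all other pairs. Counting the terms of $P$ shows that $\rho_n-n$ is even, which excludes $n=5$. If $j$ and $k$ are distinct neighbours of a vertex $l$, then $x_jx_k\in U$, because $x_jx_kx_l$ is not negative. Thus $H$ has no triangle, and any three neighbours of a vertex give a wide term. So all degrees are at most $3$. By \eqref{eq:degree}, $n=6$ and all degrees equal $3$. Hence $H=K_{3,3}$, and after renumbering every monomial of $F_6S$ is a positive point.

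This completes the proof of Theorem \ref{thm:main}(B). \qed

\section{Proof of Corollaries \ref{cor:ranks} and \ref{cor:maps}}

\begin{proof}[Proof of Corollary \ref{cor:ranks}]
For $K\subset\{1,3,4,\dots,n\}$ and $l\ge0$, put
\[
A=E_n+\sum_{k\in K}x_1x_k+\sum_{j=1}^{l}x_1^{j+2}.
\]
The coefficient of $x_1x_2$ is $-1$, and $AS$ has nonnegative coefficients. By \eqref{eq:examples}, each $k\in K$ adds the single new monomial $x_1x_2x_k$ to $E_nS$, and each $j$ adds $n$ monomials. So the rank is $n(n+1)/2-1+|K|+ln$, which takes every value from $n(n+1)/2-1$ on. For $n=4$, the value $8$ is given by $F_4$. Smaller values are excluded by Theorem \ref{thm:main}(A).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maps}]
Put $q=(p-1)/(S-1)$. Denote homogeneous components by subscripts and the number of terms by $\#$. Then $p_0+q_0=1$ and $Sq_j=p_{j+1}+q_{j+1}$ for $j\ge0$.

Suppose that $q$ has a negative coefficient, and let $k$ be the largest degree in which one occurs. Then $Sq_k$ has nonnegative coefficients, so Theorem \ref{thm:main}(A) gives $\#p_{k+1}+\#q_{k+1}\ge\rho_n$. For $j>k$ we have $\#q_j\le\#(Sq_j)\le\#p_{j+1}+\#q_{j+1}$. Hence $p$ has at least $\rho_n$ terms of degree greater than $k$. It also has a term of degree at most $k$, since otherwise $q_k=S^k$. Thus $N>\rho_n$.

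If $q$ has nonnegative coefficients, put
\[
p^{(j)}=1+(S-1)(q_0+\dots+q_{j-1})=(p_0+\dots+p_j)+q_j.
\]
Then $p^{(0)}=1$, $p^{(j+1)}=(p_0+\dots+p_j)+Sq_j$, and $p^{(j)}=p$ for large $j$. Each step is a tensor product operation. Conversely, each such operation adds a polynomial with nonnegative coefficients to the quotient by $S-1$.

Finally, $q=1+x_1+x_2+E_n$ has a negative coefficient and gives $p=Z+3x_1x_2+x_2Z+E_nS$. This polynomial has $n(n+1)/2+2n-4$ terms, all positive, so it defines the required map.
\end{proof}

\begin{remark}\label{rem:nondiag}
The diagonal hypothesis cannot be removed from Theorem \ref{thm:main}. Let $n=2k+2$, with coordinates $z_1,z_2$ and $v_j,w_j$, $1\le j\le k$. Put $\ell_j=z_1v_j+z_2w_j$ and
\[
A=2|z_1|^4-|z_1z_2|^2+2|z_2|^4+2\sum_j|\ell_j|^2\notin\SOS_n .
\]
The identity $2|a|^2-|b|^2+2|a+b|^2=|2a+b|^2$ gives
\begin{align*}
A\|z\|^2={}&2|z_1^3|^2+|z_1^2z_2|^2+|z_1z_2^2|^2+2|z_2^3|^2+2\sum_{i,j}\big(|v_i\ell_j|^2+|w_i\ell_j|^2\big)\\
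&+\sum_j\big(|2z_1^2v_j+z_1z_2w_j|^2+|z_1z_2v_j+2z_2^2w_j|^2+2|z_1^2w_j|^2+2|z_2^2v_j|^2\big).
\end{align*}
This is a sum of $2k^2+4k+4=n^2/2+2$ squares, and $n^2/2+2<\rho_n$ for $n\ge8$.
\end{remark}

\end{document}
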